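\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1\ }}{\hfill\rule{1.5ex}{1.5ex}\\[2mm]}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cp}{\mathrm{cap}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\begin{document}
\title{Finding the source of a transient random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given the set of vertices visited by a simple random walk in $n$ steps, we want a list of $K$ vertices that contains the starting point with probability at least $1-\epsilon$, where $K$ does not depend on $n$. Goenka, Keevash and Przyby{\l}owski showed that on $\Z^d$ such lists exist for $d\ge5$ and do not exist for $d\le2$. We settle the two remaining dimensions. More generally, we show that on every transient vertex-transitive graph a list of size polynomial in $1/\epsilon$ can be computed in polynomial time. Thus the source can be found exactly when the graph is transient. On $\Z^d$ with $d\ge4$ we also prove that the smallest possible $K$ is $\epsilon^{-2/d}$, up to logarithmic factors.
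\end{abstract}

\section{Introduction}
Let $G$ be an infinite, connected, locally finite, vertex-transitive graph. A simple random walk $X_0,X_1,\dots$ starts from an unknown vertex of $G$, called the {\em source}. After $n$ steps we are shown its range $R_n=\{X_0,\dots,X_n\}$, with no record of the order or the number of the visits. Can we tell where the walk began?

A {\em source-finding algorithm} of size $K$ and error $\epsilon$ selects a set $H(R_n)$ of at most $K$ vertices such that
\begin{equation}\label{eq:goal}
\P_x\big(x\in H(R_n)\big)\ge 1-\epsilon\qquad\text{for every source $x$ and every $n$.}
\end{equation}
The algorithm is allowed to know $n$. Goenka, Keevash and Przyby{\l}owski \cite{GKP26} proved that a bounded number of guesses suffices on $\Z^d$ for $d\ge5$, and more generally on strongly transient graphs. They also proved that on a recurrent graph the source cannot be located with probability bounded away from zero. This leaves open $\Z^3$, $\Z^4$, and the other graphs of cubic or quartic growth, such as the Heisenberg group. On these graphs the walk closes loops at every scale. Our first result shows that the source can be found all the same, so that transience is the exact criterion.

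\begin{theorem}\label{th:main}
If $G$ is transient, then there is a constant $C$ such that for every $\epsilon\in(0,1)$ there is a polynomial time source-finding algorithm of error $\epsilon$ and size at most $C\epsilon^{-C}$. It uses only an unlabeled copy of the graph induced on $R_n$, and it does not need to know $n$.
\end{theorem}

In particular, a single guess, drawn at random from the list for $\epsilon=1/2$, is correct with probability bounded away from zero. The traversed edges determine the range, so the theorem also applies when the edges are observed. On lattices a polynomial dependence on $\epsilon$ cannot be avoided, and from dimension four on we identify the exponent.

\begin{theorem}\label{th:lattice}
Let $K_d(\epsilon)$ be the smallest size of a source-finding algorithm of error $\epsilon$ on $\Z^d$. There are constants $c,C>0$, depending only on $d$, such that for all $\epsilon\in(0,1/2)$,
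$$K_d(\epsilon)\ge c\,\epsilon^{-2/d}\quad\text{if } d\ge3,\qquad\qquad K_d(\epsilon)\le C\,\epsilon^{-2/d}\log^C(1/\epsilon)\quad\text{if } d\ge4.$$
If $d\ge4$ and \eqref{eq:goal} is only required for $n\ge n_0(\epsilon)$, then $C\log^C(1/\epsilon)$ vertices suffice.
\end{theorem}

We do not determine the exponent for $d=3$.

\subsection{Related work}
Confidence sets whose size is independent of $n$ were introduced by Bubeck, Devroye and Lugosi \cite{BDL17} for the first vertex of a random growing tree, following work of Shah and Zaman \cite{SZ11} on a single guess. Later developments include \cite{KL17,AFKLT24,DLM26}. The authors of \cite{BDL17} compare two vertices through a product of subtree sizes along the path that joins them, and show that the first vertex beats all late vertices at once, however long the process runs. Our score adapts this product to the tree formed by the bridges of the range. The direction of the comparison is reversed. In \cite{BDL17} the root is central, and a root at the end of a long path is the rare obstruction behind the lower bound for uniform attachment. For a transient walk that picture is the typical one. As in \cite{BDL17}, the likelihood is a count of histories and a lower bound comes from a symmetry.

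The use of cut edges and of a diametral pair to locate the two ends of the walk comes from \cite{GKP26}. There the cut edges have positive density, which is no longer true in dimensions three and four. Lawler \cite{Law91,Law96} estimated the number of cut times in these lattices. For $\Z^3$, the fact that their growth exponent exceeds $1/2$ follows from \cite{Law96,Law98}. The existence of infinitely many cut times on more general graphs is studied in \cite{JP96,HH23}. We need a count that holds on all transient transitive graphs, fails with polynomially small probability, and forbids the past even to be adjacent to the future. We obtain it from a weighted second moment computation. It rests on the principle, familiar from \cite{Law91}, that last-exit decompositions control the probability that two walks avoid a third. The estimates in the Appendix are versions of known lattice estimates, see \cite{JO68,ASS18,Law96}.

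In the proof of Theorem \ref{th:lattice} we compare the edge parities of two walks with the same range, as is done for error chains in the decoding of surface codes \cite{DKLP02}. The dyadic renormalization used there is due to Sznitman, and we use it in the form given by R\'ath \cite{Rat15}.

\subsection{Content of the paper}
Section \ref{sec:simple} describes the algorithm of Theorem \ref{th:main}. Its analysis compares two counts. A bridge that leads into a dead end must be crossed twice, and around time $s$ at most about $\sqrt s$ such bridges can be nested. On the other hand, at least $s^{1/2+\delta}$ bridges lead back to the source. The second count is the main difficulty, and it is proved in Section \ref{sec:cut}.

Section \ref{sec:mle} introduces the maximum likelihood estimator on $\Z^d$ and proves the lower bound of Theorem \ref{th:lattice}. Section \ref{sec:parity} proves the upper bounds. Section \ref{sec:op} lists some open problems, and the Appendix contains three random walk estimates.

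\subsection{Notation}
We write $\Delta$ for the degree of $G$, $\dist$ for the graph distance, and $B(x,r)$ for balls. The {\em neighborhood} of a set consists of the vertices at distance at most $1$ from it. The walk is defined for all times, its filtration is $(\cF_t)$, and $X[s,t]=\{X_s,\dots,X_t\}$. The neighborhood of $X[0,t]$ is denoted by $A_t$. The transition probabilities $p_k(x,y)$ are symmetric, and $g=\sum_{k\ge0}p_k$. Positive constants $c,C$ may change from line to line, and do not depend on the source. Integer parts are omitted where they play no role.

From now on $G$ is transient. By the structure theory of transitive graphs \cite[Sections 5 and 14]{Woe00}, either $|B(x,r)|$ is of order $r^D$ with $D\in\{3,4\}$, or $|B(x,r)|\ge cr^5$, in which case we set $D=5$. In all cases
\begin{equation}\label{eq:hk}
p_k(x,y)\le Ck^{-D/2}.
\end{equation}
For $D\in\{3,4\}$ the walk satisfies two-sided Gaussian estimates \cite{HS93,Del99,Woe00}. We use the following standard consequences. With $r=\dist(x,y)$,
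\begin{equation}\label{eq:green}
g(x,y)\le C(1+r)^{2-D},\qquad\qquad \sum_{j\le k}p_j(x,y)\ge c(1+r)^{2-D}\quad\text{if } k\ge r^2 .
\end{equation}
If $\tau$ is the exit time from $B(X_0,r)$, with $r\ge1$, then for all $a>0$,
\begin{equation}\label{eq:exit}
\P(\tau\le ar^2)\le Ce^{-c/a},\qquad\qquad\P(\tau\ge ar^2)\le Ce^{-ca}.
\end{equation}
Finally, let $\gamma(n)$ be $\sqrt n$, $n/\log(en)$ or $n$, according as $D=3$, $4$ or $5$. This function is increasing, and
\begin{equation}\label{eq:gamma}
1\le\gamma(n)\le n^{D/2-1},\qquad\qquad \gamma(k)\le C\sqrt{k/n}\;\gamma(n)\quad\text{for } 1\le k\le n.
\end{equation}

\section{A simple source-finding algorithm}\label{sec:simple}
Let $\Gamma$ be the subgraph of $G$ induced on $R_n$, and let $V=|R_n|$. A {\em bridge} is an edge $e$ whose removal disconnects $\Gamma$. Let $|e|$ be the number of vertices on its smaller side, and define
$$\phi(u,v)=\prod_{\text{bridges $e$ separating $u$ from $v$}}\frac{|e|}{V}.$$
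The algorithm $H_\phi$ first finds a pair $(a,b)$ that minimizes $\phi(a,b)$. It then returns the $K$ vertices with the smallest values of $\phi(a,\cdot)$ together with the $K$ vertices with the smallest values of $\phi(b,\cdot)$. Ties may be broken in any way, and if $V\le K$ all vertices are returned. This takes polynomial time, so the next result implies Theorem \ref{th:main}.

\begin{theorem}\label{th:phi}
For all $K\ge1$ and all $n$, one has $\P(X_0\notin H_\phi(R_n))\le CK^{-c}$.
\end{theorem}

Call $t\ge1$ a {\em cut time} if $\dist(X_i,X_j)\ge2$ for all pairs $i\le t<j$ other than $(t,t+1)$. In that case $X[0,t]$ and $X[t+1,\infty)$ are disjoint, and the {\em cut edge} $X_tX_{t+1}$ is the only edge of $G$ between them. Let $N_s$ be the number of cut times smaller than $s$. The following estimate is proved in Section \ref{sec:cut}.

\begin{proposition}\label{prop:many}
There is $\delta>0$ such that $\P(N_s<s^{1/2+\delta})\le Cs^{-c}$ for all $s\ge1$.
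\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:phi}]
We may assume that $K$ is large and that $n\ge K$. Let $I_t=|X[0,t]\cap X[t,\infty)|$. Since $I_t\le t+1$, Lemma \ref{lem:inter} in the Appendix, summed over $t\ge\sqrt s$, gives
$$\P\Big(\max_{t\le s}I_t>\sqrt s\log^4s\Big)\le Cs^{-1/2}.$$
Apply this bound and Proposition \ref{prop:many} to all powers of two larger than $K/2$. By monotonicity in $s$, with probability at least $1-CK^{-c}$,
\begin{equation}\label{eq:good}
N_s>5(1+\log_2s)\max_{t\le s}I_t\qquad\text{for all } s\ge K.
\end{equation}
We show that \eqref{eq:good} forces $X_0\in H_\phi(R_n)$.

Give each bridge $e$ the length $\log(V/|e|)$, so that $\rho(u,v)=-\log\phi(u,v)$ is the total length of the bridges separating $u$ from $v$. The bridges that separate $X_0$ from $X_n$ form the {\em spine}. Write $\rho(X_0,u)=\pi(u)+h(u)$, where $\pi(u)$ is the contribution of the spine. The sides of the spine bridges that contain $X_0$ are nested, and therefore
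\begin{equation}\label{eq:tree}
\rho(u,v)\le|\pi(u)-\pi(v)|+h(u)+h(v).
\end{equation}

A bridge that contributes to $h(X_t)$ separates $X_t$ from both $X_0$ and $X_n$. Its endpoint on the side of $X_t$ thus belongs to $X[0,t]\cap X[t,n]$. These endpoints are distinct, since the bridges lie on one simple path. Hence $h(X_t)\le I_t\log V$.

Now let $K\le s\le n$. Each cut time $t<s$ gives a spine bridge that separates $X_0$ from $X_s$ and has a side with at most $s$ vertices. Its length is at least $\max(\log2,\log(V/s))\ge\log V/(1+\log_2s)$. So \eqref{eq:good} yields
\begin{equation}\label{eq:pih}
\pi(X_s)>5\max_{t\le s}h(X_t).
\end{equation}
Let $h^*=\max_uh(u)$ and $\beta=\rho(X_0,X_n)=\max_u\pi(u)$. Taking $s=n$ gives $\beta>5h^*$. Since $\rho(a,b)\ge\beta$, by \eqref{eq:tree} one of the two vertices, say $a$, has $\pi(a)\ge\beta-2h^*>3h^*$.

If $\pi(X_s)\le\pi(a)$, then \eqref{eq:tree} and \eqref{eq:pih} give
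$$\rho(a,X_s)\le\pi(a)+h(a)-\pi(X_s)+h(X_s)<\rho(a,X_0).$$
If $\pi(X_s)>\pi(a)$, then $\rho(a,X_s)\le3h^*+h(a)<\rho(a,X_0)$. Thus every vertex $u$ with $\phi(a,u)\le\phi(a,X_0)$ is among $X_0,\dots,X_{K-1}$, and the source is returned.
\end{proof}

\section{Cut times and capacity}\label{sec:cut}
The aim of this section is to prove Proposition \ref{prop:many}. The conditional probability that $t$ is a cut time is hard to estimate, but its square is comparable to an increment of capacity, and these increments telescope.

For $k\in[1,\infty]$, consider the walk that is killed before each step with probability $1-e^{-1/k}$. Its Green function is $g_k=\sum_je^{-j/k}p_j$. For a finite set $A$ and $y\in A$, let $e^k_A(y)$ be the probability that the killed walk from $y$ never returns to $A$, and let $\cp_k(A)=\sum_{y\in A}e_A^k(y)$. We drop the index when $k=\infty$. Clearly $\cp_k$ is subadditive and $\cp\le\cp_k$. Decomposing according to the last visit to $A$ gives
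\begin{equation}\label{eq:last}
\P_x(\text{the killed walk visits }A)=\sum_{y\in A}g_k(x,y)e_A^k(y).
\end{equation}
The same decomposition and \eqref{eq:hk} give, for $m\ge1$,
\begin{equation}\label{eq:late}
\P_x\big(X[m,\infty)\cap A\ne\emptyset\big)\le Cm^{1-D/2}\,\cp(A).
\end{equation}
Lemma \ref{lem:cap} in the Appendix shows that the capacity of $n$ steps of the walk is of order $\gamma(n)$.

Say that $t$ is {\em alive at time} $j>t$ if $X_{t+1}\notin A_{t-1}$ and $X_i\notin A_t$ for $t+2\le i\le j$. Thus $t$ is a cut time exactly when it stays alive forever. Define
$$w_t=\P(t\text{ is a cut time}\mid\cF_t),\qquad w_{t,k}=\P(t\text{ is alive at time }t+k\mid\cF_t).$$

\begin{lemma}\label{lem:incr}
For all integers $t,k\ge1$,
$$c\,w_t^2\le\cp(A_t)-\cp(A_{t-1})\le Cw_t^2,\qquad\qquad c\,w_{t,k}^2\le\cp_k(A_t)-\cp_k(A_{t-1}).$$
\end{lemma}

\begin{proof}
The set $Y=A_t\setminus A_{t-1}$ consists of neighbors of $X_t$. For $k\le\infty$ let $S_k=\sum_{y\in Y}e^k_{A_t}(y)$. Then $w_t=S_\infty/\Delta$. Also $(1-e^{-1})w_{t,k}\le S_k/\Delta$, because the killed walk makes fewer than $k$ steps with probability $1-e^{-1}$.

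Let $u(y)$ be the probability that the killed walk from $y$ avoids $A_{t-1}$. Using \eqref{eq:last} twice and the symmetry of $g_k$,
$$\sum_{y\in A_t}e^k_{A_t}(y)(1-u(y))=\sum_{z\in A_{t-1}}e^k_{A_{t-1}}(z)\sum_{y\in A_t}g_k(z,y)e^k_{A_t}(y)=\cp_k(A_{t-1}).$$
Therefore $\cp_k(A_t)-\cp_k(A_{t-1})=\sum_{y\in Y}e^k_{A_t}(y)u(y)$. (The same identity for two arbitrary nested sets shows that $\cp_k$ is monotone.) Since $u(y)\ge e^k_{A_t}(y)$ on $Y$, the sum is at least $S_k^2/\Delta$. For the upper bound let $k=\infty$. A walk from $Y$ that avoids $A_{t-1}$ makes its last visit to $A_t$ in $Y$. Hence $u(y)\le S_\infty\sup g$, and the sum is at most $CS_\infty^2$.
\end{proof}

We now count cut times, giving the time $t$ the weight $w_t$.

\begin{lemma}\label{lem:scale}
There are constants $c_0,C_0>0$ with the following property. Let $\sigma$ be a stopping time and $n\ge1$ an $\cF_\sigma$-measurable integer, and let
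$$Z=\sum_{\sigma<t\le\sigma+n}w_t\,\ind{t\text{ is a cut time}}.$$
On the event that $\sigma<\infty$ and $\gamma(n)\ge C_0\,\cp(A_\sigma)$, one has $\P(Z\ge c_0\gamma(n)\mid\cF_\sigma)\ge c_0$.
\end{lemma}

\begin{proof}
All expectations are conditional on $\cF_\sigma$, and $s,t$ range over $(\sigma,\sigma+n]$. By Lemmas \ref{lem:incr} and \ref{lem:cap}, if $C_0$ is large,
$$\E Z=\E\sum_tw_t^2\ge c\,\big(\E\,\cp(X[\sigma,\sigma+n])-\cp(A_\sigma)\big)\ge c\gamma(n).$$
The same lemmas and subadditivity give, for $k\le n$,
\begin{equation}\label{eq:squares}
\E\sum_tw_t^2\le C\gamma(n),\qquad\qquad\E\sum_tw_{t,k}^2\le C\,\frac nk\,\gamma(k).
\end{equation}
If $s<t$ are both cut times, then $s$ is alive at time $t$, and this is an event in $\cF_t$. Hence
$$\E Z^2\le\E Z+2\,\E\sum_sw_s\sum_{t>s}w_t^2\,\ind{s\text{ is alive at time }t}.$$
Split the inner sum into the ranges $s+k\le t<s+2k$, where $k\le n$ is a power of two. Such a range contributes only if $s$ is alive at time $s+k$. By Lemma \ref{lem:incr}, its contribution is at most $C$ times the capacity of the neighborhood of $X[s+k,s+2k]$. Given $\cF_{s+k}$, this capacity has mean at most $C\gamma(k)$. By the Cauchy--Schwarz inequality, \eqref{eq:squares} and \eqref{eq:gamma},
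\begin{align*}
\E Z^2&\le C\gamma(n)+C\sum_k\gamma(k)\,\E\sum_sw_sw_{s,k}\\
&\le C\gamma(n)+C\sum_k\gamma(k)^{3/2}\gamma(n)^{1/2}(n/k)^{1/2}
\;\le\;C\gamma(n)^2\Big(1+\sum_k(k/n)^{1/4}\Big).
\end{align*}
The last sum is bounded, as $k$ runs over powers of two. The Paley--Zygmund inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:many}]
Fix $\theta\in(0,1)$. We apply Lemma \ref{lem:scale} repeatedly, starting a new trial as soon as the previous one is seen to fail. Let $\sigma_1=\lceil s^\theta\rceil$. If $\sigma_i<\infty$, let $n_i$ be the least integer $n\ge\sigma_i$ with $\gamma(n)\ge C_0\cp(A_{\sigma_i})$. Let $\sigma_{i+1}$ be the first time $j>\sigma_i+n_i$ at which
$$\sum_{\sigma_i<t\le\sigma_i+n_i}w_t\,\ind{t\text{ is alive at time }j}<c_0\gamma(n_i).$$
This is a stopping time. Trial $i$ {\em succeeds} if $\sigma_{i+1}=\infty$. By Lemma \ref{lem:scale}, this has probability at least $c_0$ given $\cF_{\sigma_i}$, so almost surely some trial succeeds.

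We next show that a failure does not increase the scale by much. Condition on $\cF_{\sigma_i}$, and let $\ell\ge3$ be an integer. By subadditivity and Lemma \ref{lem:cap}, $\E\,\cp(A_{\sigma_i+m})\le C\gamma(m)$ for all $m\ge n_i$.
\begin{itemize}
\item If $\sigma_i+\ell n_i<\sigma_{i+1}<\infty$, then the walk visits $A_{\sigma_i+n_i}$ after time $\sigma_i+\ell n_i$. By \eqref{eq:late} and \eqref{eq:gamma}, this has probability at most $C\ell^{-1/2}$.
\item If $\sigma_{i+1}\le\sigma_i+\ell n_i$ and $n_{i+1}>\ell^3n_i$, then $C_0\cp(A_{\sigma_i+\ell n_i})>\gamma(\ell^3n_i)$. By Markov's inequality and \eqref{eq:gamma}, this has probability at most $C/\ell$.
\end{itemize}
Set $n_j=0$ when $\sigma_j=\infty$. The two bounds show that $\E(n_{i+1}/n_i)^{1/7}\le C$. By H\"older's inequality, for a small constant $a>0$,
$$\E(n_{i+1}/n_i)^a\le C^{7a}(1-c_0)^{1-7a}\le1.$$
Thus $(n_i^a)$ is a nonnegative supermartingale. Markov's inequality also gives $\P(n_1>\ell\sigma_1)\le C\ell^{-1/2}$, so $\E n_1^a\le Cs^{\theta a}$. It follows that $\P(\sup_in_i\ge s/2)\le Cs^{-(1-\theta)a}$.

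Outside this event the successful trial has $n_i\ge s^\theta$ and $\sigma_i+n_i\le2n_i<s$, and therefore
$$N_s\cdot\sup_{t>s^\theta}w_t\ge c_0\gamma(s^\theta).$$
If $D\ge4$, we conclude by taking $\theta=3/4$ and using $w_t\le1$. If $D=3$, Lemma \ref{lem:hit} in the Appendix provides $\delta_0>0$ such that $\sup_{t>s^\theta}w_t\le s^{-\theta\delta_0}$ with probability at least $1-Cs^{-\theta}$. We then take $\theta$ so close to $1$ that $\theta(1/2+\delta_0)>1/2$.
\end{proof}

\section{Maximum likelihood estimator for $\Z^d$}\label{sec:mle}
For a finite set $R\subset\Z^d$, let $\zeta_R(u)$ be the number of walks of $n$ steps that start at $u$ and have range $R$. Up to translation, $(X_0,\dots,X_n)$ is uniform among all walks of $n$ steps. So, given the translation class of the range, the position of the source within it has law proportional to $\zeta_{R_n}$. Let $H_\zeta$ return the $K$ vertices with the largest values of $\zeta_{R_n}$, with ties broken lexicographically. It has the smallest error among all rules of size $K$, randomized or not, that commute with translations.

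When the walk happens to be closed, it could equally well have started at any of its steps. This gives the lower bound of Theorem \ref{th:lattice}.

\begin{theorem}\label{th:lower}
On $\Z^d$ with $d\ge3$, every algorithm that satisfies \eqref{eq:goal} has $K\ge c\,\epsilon^{-2/d}$, even if it is shown the traversed edges.
\end{theorem}

\begin{proof}
Let $n$ be even, and let $q_j=p_j(0,0)$, so that $q_n$ is of order $n^{-d/2}$. For a closed walk $\omega$ of $n$ steps, let $Q(\omega)$ be the number of pairs $0\le i,j<n$ with $\omega_i=\omega_j$. Then
$$\E(Q\mid X_n=X_0)=n\sum_{j<n}\frac{q_jq_{n-j}}{q_n}\le C_1n.$$
The $n$ cyclic shifts of $\omega$ produce the same observation. By the Cauchy--Schwarz inequality, at most $\sqrt{KQ(\omega)}$ of them start in a given set of $K$ vertices. The family of closed walks contained in a box $\Lambda$ is invariant under cyclic shifts. Summing the error probabilities over all sources in $\Lambda$, we get
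$$\epsilon|\Lambda|\ge\sum_{\text{closed }\omega\subset\Lambda}(2d)^{-n}\Big(1-\frac{\sqrt{KQ(\omega)}}{n}\Big).$$
Divide by $|\Lambda|$ and let the box grow. By Jensen's inequality, $\epsilon\ge q_n(1-\sqrt{C_1K/n})$. Taking for $n$ the least even integer above $4C_1K$ gives $\epsilon\ge cK^{-d/2}$.
\end{proof}

\section{An almost matching upper bound for $d\ge4$}\label{sec:parity}
In this section $G=\Z^d$ with $d\ge4$. We show that nearly closed walks are the only obstacle of polynomial probability.

\begin{theorem}\label{th:zeta}
For all $K\ge1$ and $n\ge2$, one has $\P(X_0\notin H_\zeta(R_n))\le C\exp(-K^c)+Cn^{-d/2}\log^Cn$.
\end{theorem}

The error is zero when $n<K$. So for $K\ge2$ it is at most $CK^{-d/2}\log^CK$ for every $n$, and both upper bounds of Theorem \ref{th:lattice} follow. We first need the fact that, in these dimensions, every long stretch of time is likely to contain a cut time.

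\begin{lemma}\label{lem:dense}
For fixed $0<a<b$, the probability that $[aM,bM]$ contains a cut time tends to $1$ as $M\to\infty$.
\end{lemma}

\begin{proof}
Let $k=M/\log M$. By Lemma \ref{lem:cap} and \eqref{eq:gamma}, there is a constant $C_2$ such that $\gamma(C_2k)\ge C_0\cp(A_k)$ with probability at least $1/2$. Fix $J$, and take $J$ consecutive time windows of length $(C_2+2)k$, starting at $aM$. Apply Lemma \ref{lem:scale}, with $\sigma=k$ and $n=C_2k$, to the walk restarted at the beginning of a window. With probability at least $c_0/2$, the window contains a time $t$, at least $k$ away from both of its ends, for which the condition defining a cut time holds for all pairs $i,j$ in the window. These events are independent, so one of them occurs with probability at least $1-(1-c_0/2)^J$.

Such a $t$ is a cut time unless $\dist(X_i,X_j)\le1$ for some $i\le t<j$ with $j-i\ge k$. Cover the possible values of $i$ by the intervals $[aM-2m,aM-m]$, for $m=k,2k,4k,\dots$, and by $O(J)$ intervals of length $k/2$. In each case $j$ exceeds the end of the interval by at least its length. By \eqref{eq:late} and Lemma \ref{lem:cap}, each interval contributes a probability of at most $C/\log k$. There are $O(J+\log\log M)$ intervals. We let $M\to\infty$ and then $J\to\infty$.
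\end{proof}

\begin{proof}[Proof of Theorem \ref{th:zeta}]
Given $R_n$, let $X'$ be a uniformly chosen walk of $n$ steps with range $R_n$. By the discussion in Section \ref{sec:mle}, $X'-X_0'$ is a simple random walk. We extend it to all times with fresh randomness. Write $|\cdot|$ for the sup norm, in which diameters are also measured, and let $\Lambda(x,r)=\{y:|y-x|\le r\}$. The rule that returns $\Lambda(X_0',r)\cup\Lambda(X_n',r)$ has size at most $2(2r+1)^d$, and $H_\zeta$ of that size does at least as well. It therefore suffices to prove, for large $r$ and $n$, that
\begin{equation}\label{eq:replica}
\P\big(|X_0-X_0'|>r,\ |X_0-X_n'|>r\big)\le C\exp(-r^c)+Cn^{-d/2}\log^Cn.
\end{equation}
Call an edge {\em odd} if the total number of times that $X$ and $X'$ cross it in their first $n$ steps is odd. If $X_0$ differs from $X_n$, $X_0'$ and $X_n'$, then it meets an odd number of odd edges, and only those three other vertices can do so. Hence a path of odd edges joins $X_0$ to one of them. We show in four steps that long odd paths are unlikely. Let $L$ be a large integer, to be fixed in Step 3.

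\medskip\noindent
\textbf{Step 1.} The {\em excursions} of a walk at $x$ are the successive pieces that begin with a visit to $\Lambda(x,4L)$ and end at the next exit from $\Lambda(x,5L)$. Define the cut times of an excursion as before, using only pairs $i,j$ within the excursion. They split it into disjoint sets of vertices, which we call {\em beads}. The only lattice edges between distinct beads are the cut edges, each of which joins the last vertex of a bead to the first vertex of the next. An excursion at $x$ is {\em faulty} if
\begin{itemize}
\item[(i)] one of its beads has diameter more than $L/4$, or
\item[(ii)] its neighborhood has capacity more than $L^{d-2}/\sqrt{\log L}$, or
\item[(iii)] it visits a vertex of $\Lambda(x,3L)$ that lies in the neighborhood of an earlier excursion at $x$.
\end{itemize}
The point $x$ is {\em bad} for the walk if some excursion at $x$ is faulty.

Fix $J$. We claim that for $j\le J$, given the past at the start of the $j$th excursion at $x$, the probability that it is the first faulty one is at most some $\eta=\eta(L,J)$ that tends to $0$ as $L\to\infty$. Indeed, if $b$ is large and then $a$ is small, the following holds with probability close to $1$, uniformly in large $L$: the excursion lasts at most $bL^2$ steps, and any $2aL^2$ consecutive steps of it have diameter at most $L/4$. Lemma \ref{lem:dense}, applied to the intervals $[iaL^2,(i+1)aL^2]$ with $1\le i\le b/a$, then deals with (i). Lemma \ref{lem:cap} and Markov's inequality deal with (ii). Finally, for $j\ge2$ the excursion starts at distance $L$ from $\Lambda(x,3L)$. If no earlier excursion is faulty, then \eqref{eq:last} and the bound $g(y,z)\le C|y-z|^{2-d}$ show that (iii) has probability at most $CJ/\sqrt{\log L}$.

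\medskip\noindent
\textbf{Step 2.} Suppose that $x$ is bad for neither walk, and that $\Lambda(x,5L)$ contains none of $X_0,X_n,X_0',X_n'$. We show that no odd path joins $\Lambda(x,L)$ to a vertex $y$ with $|y-x|=2L$.

Let $\Gamma_x$ be the graph induced on $R_n\cap\Lambda(x,3L)$. For either walk, the excursions begun by time $n$ start outside $\Lambda(x,3L)$ and are complete at time $n$. Since (iii) does not occur, each component of $\Gamma_x$ is visited by only one of them.

Suppose that the path exists. We may take it inside $\Lambda(x,2L)$. It lies in $\Gamma_x$ and has diameter at least $L$, so it uses a cut edge $e$ of an excursion of $X$. Thus $X$ crosses $e$ exactly once, and the endpoints of $e$ lie in different components of $\Gamma_x-e$. Following the excursion backward and forward from $e$, we see that both components reach the boundary of $\Lambda(x,3L)$.

Now consider the excursion of $X'$ that visits the endpoints of $e$. If $e$ is one of its cut edges, then $X'$ crosses $e$ once. Otherwise both endpoints lie in a single bead, which is contained in $\Lambda(x,9L/4)$, and $e$ is a bridge of the graph induced on this bead. From each endpoint of $e$ there is a path in $\Gamma_x-e$ that leaves the bead. It can do so only from the first or the last vertex of the bead. So $e$ separates these two vertices within the bead, and $X'$ crosses $e$ an odd number of times. In both cases the total number of crossings of $e$ is even, a contradiction.

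\medskip\noindent
\textbf{Step 3.} Let $L_k=20^kL$. A path {\em crosses at} $(x,k)$ if it meets both $\Lambda(x,L_k)$ and $\{y:|y-x|=2L_k\}$. Define families of sets by induction. Let $\cS_0(x)=\{\{x\}\}$. Let $\cS_k(x)$ consist of the unions $S_1\cup S_2$, where $S_i\in\cS_{k-1}(x_i)$ for some $x_i\in x+L_{k-1}\Z^d$ with $|x_i-x|=iL_k$. A path that crosses at $(x,k)$ crosses at $(x_1,k-1)$ and $(x_2,k-1)$ for some such $x_1,x_2$. So there is $S\in\cS_k(x)$ such that it crosses at $(y,0)$ for every $y\in S$.

Let $m=2^k$. By induction $|\cS_k(x)|\le C_3^{m-1}$, with $C_3$ depending only on $d$, and every $S\in\cS_k(x)$ lies in $\Lambda(x,3L_k)$. The halves $S_1,S_2$ are therefore at distance at least $L_k-6L_{k-1}=0.7L_k$. It follows that $S$ has $m$ points, that they are at least $14L$ apart, and that a box of radius $L_j/4$ contains at most $2^j$ of them.

After each exit from $\Lambda(y,5L)$ the walk avoids $\Lambda(y,4L)$ forever with probability at least $c$. So from any starting point $z$, the expected total number of excursions at the points of $S$ is at most
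$$C\sum_{y\in S}\min\Big(1,\frac{L}{|z-y|}\Big)^{d-2}\le C\sum_{j\ge0}2^j20^{-j(d-2)}\le C.$$
By the strong Markov property this number has an exponential tail, with constants independent of $L$ and $k$.

If at least $m/4$ points of $S$ are bad, then either $m/8$ of them have more than $J$ excursions, or $m/8$ of them have their first faulty excursion among the first $J$. Excursions at distinct points of $S$ occupy disjoint time intervals. So Step 1, successive conditioning and a union bound show that, when $J\eta<1$, this event has probability at most
$$Ce^{-cJm}+2^m(J\eta)^{m/8}.$$
Let $E_k(x)$ be the event that some $S\in\cS_k(x)$ has at least $m/4$ bad points. Fixing $J$ large, and then $L$ large, we obtain for a simple random walk from any starting point
\begin{equation}\label{eq:Ek}
\P(E_k(x))\le C\exp(-2^k).
\end{equation}
Suppose that an odd path crosses at $(x,k)$, with $k\ge3$. By Step 2, all but at most four points of some $S\in\cS_k(x)$ are bad for $X$ or for $X'$. Hence $E_k(x)$ occurs for one of the two walks.

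\medskip\noindent
\textbf{Step 4.} Suppose that an odd path joins $X_0$ to $X_0'$, and that $2L_k\le|X_0-X_0'|<2L_{k+1}$. The path crosses at $(X_0,k)$. So either $E_k(X_0)$ occurs for $X$, or $E_k(x)$ occurs for $X'$ with some $x\in\Lambda(X_0',2L_{k+1})$. By \eqref{eq:Ek} this has probability at most $CL_{k+1}^d\exp(-2^k)$. The sum of these bounds over all $k$ with $2L_{k+1}>r$ is at most $C\exp(-r^c)$. The same holds with $X_n'$ in place of $X_0'$, because reversing the first $n$ steps of $X'$ changes neither their conditional law nor the set of odd edges.

Suppose finally that $X_0=X_n$, or that an odd path joins $X_0$ to $X_n$. Let $k$ be the least integer with $2^k\ge2d\log n$, so that $L_k\le C\log^Cn$. The event $|X_n-X_0|<2L_k$ has probability at most $Cn^{-d/2}\log^Cn$. Outside it the path crosses at $(X_0,k)$. Since $X_0\in\Lambda(X_0',n)$, by \eqref{eq:Ek} this has probability at most $Cn^d\cdot n^{-2d}$. This proves \eqref{eq:replica}.
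\end{proof}

\section{Open problems}\label{sec:op}
\begin{enumerate}
\item Is $K_3(\epsilon)=\epsilon^{-2/3+o(1)}$? Step 1 of Section \ref{sec:parity} fails in $\Z^3$, where two excursions meet with probability bounded away from zero.
\item We do not know how to compute $\zeta$ efficiently. Can the bounds of Theorem \ref{th:lattice} be attained in polynomial time?
\item If $n\to\infty$ first, what is the exact order of the optimal size for $d\ge4$? Is it polylogarithmic for $d=3$ as well?
\item Does a source-finding algorithm exist on every graph of bounded degree that satisfies \eqref{eq:hk} for some $D>2$?
\end{enumerate}

\section*{Appendix}
\begin{lemma}\label{lem:cap}
For $1\le k\le n$ and $a>0$,
$$\E\,\cp_k(A_n)\le C\,\frac nk\,\gamma(k),\qquad\qquad\P\big(\cp(X[0,n])\le a\gamma(n)\big)\le Ca.$$
In particular, $c\gamma(n)\le\E\,\cp(X[0,n])\le\E\,\cp(A_n)\le C\gamma(n)$.
\end{lemma}

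\begin{proof}
The kernel $g$ is positive semidefinite. If $\mu$ is a probability measure on $A$, then \eqref{eq:last} and the Cauchy--Schwarz inequality give $1=\langle\mu,ge_A\rangle^2\le\langle\mu,g\mu\rangle\,\cp(A)$. Take for $\mu$ the empirical measure of $X_0,\dots,X_n$. Since $\E_xg(x,X_j)=\sum_{i\ge j}p_i(x,x)\le C(1+j)^{1-D/2}$, we have $\E\langle\mu,g\mu\rangle\le C/\gamma(n)$. Markov's inequality gives the second claim.

For the first claim, by subadditivity we may take $n=k$, and we may assume that $k$ is large. For $D=5$ it follows from $\cp_k(A)\le|A|$.

For $D=3$, \eqref{eq:green} and \eqref{eq:last} show that every subset of a ball of radius $\sqrt k$ has $\cp_k$ at most $C\sqrt k$. Start a new ball each time the walk moves more than $\sqrt k/2$ away from the center of the previous one. By \eqref{eq:exit}, this covers $A_k$ by a number of such balls that has bounded expectation.

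For $D=4$, call $i\le k$ {\em typical} if $\sum_{j=i}^{i+k}g_k(X_j,y)\ge c_1\log k$ for all $y\in B(X_i,1)$. Let $2\le2^l\le k^{1/4}$. By \eqref{eq:exit}, with conditional probability at least $1/2$, the walk spends at least $c4^l$ steps between its first exits after time $i$ from $B(X_i,2^l)$ and from $B(X_i,2^{l+1})$. By \eqref{eq:green} these steps add at least $c$ to the sum. All these exits occur before time $i+k$, except with probability $Ce^{-c\sqrt k}$. So for small $c_1$, each $i$ is typical with probability at least $1-Ck^{-c}$. Let $A$ be the neighborhood of $\{X_i:i\text{ typical}\}$. Summing \eqref{eq:last} over $x=X_0,\dots,X_{2k}$ gives $c_1\cp_k(A)\log k\le2k+1$. The rest of $A_k$ has expected size at most $Ck^{1-c}$.
\end{proof}

\begin{lemma}\label{lem:inter}
For $s\ge2$, one has $\P\big(|X[0,s]\cap X[s,\infty)|>\sqrt s\log^4s\big)\le Cs^{-2}$.
\end{lemma}

\begin{proof}
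Let $f\ge0$ and $T\le\infty$, and suppose that $\E_z\sum_{j\le T}f(X_j)\le M$ for all $z$. Then for every integer $\ell\ge1$,
\begin{equation}\label{eq:khas}
\P\Big(\sum_{j\le T}f(X_j)>3M\ell\Big)\le2^{-\ell}.
\end{equation}
To see this, restart the sum each time it exceeds $2M$. Each block has sum at most $3M$, because $f\le M$, and is completed with conditional probability at most $1/2$.

Let $A=X[0,s]$ and $M_A=\sup_x\sum_{y\in A}g(x,y)$. By the strong Markov property the supremum is attained in $A$. If $D\ge4$, then $M_A\le\sum_k\min(1,Csk^{-2})\le C\sqrt s$. If $D=3$, then for all $x$ and $z$,
$$\E_z\sum_{j\le s}g(x,X_j)=\sum_{j\le s}\sum_{i\ge j}p_i(z,x)\le C\sqrt s,$$
and we apply \eqref{eq:khas} with $f=g(x,\cdot)$ to each of the at most $Cs^3$ vertices $x\in B(X_0,s)$. In all cases $M_A\le\sqrt s\log^2s$ with probability at least $1-Cs^{-2}$. Now condition on $\cF_s$, and apply \eqref{eq:khas} to the walk after time $s$, with $f$ the indicator of $A$.
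\end{proof}

\begin{lemma}\label{lem:hit}
If $D=3$, there is $\delta_0>0$ such that $\P(w_t>t^{-\delta_0})\le Ct^{-2}$ for all $t\ge1$.
\end{lemma}

\begin{proof}
The weight $w_t$ is at most the probability that a fresh walk from $X_t$ never returns to $X[0,t]$. A path and its reversal have the same probability, and $X_t$ has at most $Ct^3$ possible values. It is therefore enough to show that for every $x$,
\begin{equation}\label{eq:rev}
\P_x\big(e_{X[0,t]}(x)>t^{-\delta_0}\big)\le Ct^{-5}.
\end{equation}
Let $r\ge1$ and $A\subset B(x,3r)$. By \eqref{eq:green} and \eqref{eq:last}, a walk hits $A$ with probability at least $c\,\cp(A)/r$ from any point of $B(x,2r)$, and at most $C\cp(A)/((b-3)r)$ from any point outside $B(x,br)$. Fix a large integer $b$. Then from $B(x,2r)$ the walk hits $A$ before leaving $B(x,br)$ with probability at least $c\,\cp(A)/r$.

Let $r_i=b^i$, let $m$ be the largest index with $r_m\le t^{1/4}$, and let $\tau_i$ be the exit time from $B(x,r_i)$. Call $i\in\{1,\dots,m\}$ {\em thick} if $X[\tau_i,\tau_i+ar_i^2]$ is contained in $B(x,3r_i)$ and has capacity at least $a'r_i$. This event belongs to $\cF_{\tau_{i+1}}$. Given $\eta>0$, by \eqref{eq:exit} and Lemma \ref{lem:cap} we can choose $a$, and then $a'$, so that it has probability at least $1-\eta$ given $\cF_{\tau_i}$. Fewer than $m/2$ indices are thick with probability at most $2^m\eta^{m/2}$, which is at most $Ct^{-5}$ for small $\eta$. Also $\P(\tau_{m+1}>t)\le Ce^{-c\sqrt t}$.

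Outside these two events, consider a fresh walk from $x$. For each thick $i$, it hits $X[0,t]$ between its exits from $B(x,r_i)$ and $B(x,r_{i+1})$ with conditional probability at least $ca'$. Hence $e_{X[0,t]}(x)\le(1-ca')^{m/2}$, and \eqref{eq:rev} follows.
\end{proof}

\end{document}
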